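\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathcal T}
\def\cS{\mathcal S}
\def\e{\mathbf e}

\begin{document}

\title[On the BLG and ABJ(M) integrals]
{On the BLG and ABJ(M) integrals for the squashed sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the identities between hyperbolic hypergeometric integrals predicted by two conjectural dualities of three-dimensional $\mathcal N=8$ superconformal field theories. The first, due to Agmon, Chester and Pufu, relates the $U(3)_1\times U(3)_{-1}$ ABJM theory to the Bagger--Lambert--Gustavsson theory of level~$3$. The second, due to Bashkirov and Kapustin, relates the $U(3)_2\times U(2)_{-2}$ ABJ theory to that of level~$4$. The identities equate the partition functions on the squashed three-sphere, for every squashing $b>0$ and all three mass parameters. They rest on the difference equations
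$$\sum_{j=1}^4\frac{D(x+\omega\e_j)}{\prod_{l\ne j}\sin\pi\omega(x_j-x_l)}=0\qquad(\omega=b,\,1/b),$$
which both sides turn out to satisfy.
\end{abstract}

\maketitle

\section{Introduction}

Fix a real number $b>0$, and put $Q=b+1/b$ and $\Omega=\{mb+n/b:\ m,n\in\Z_{\ge0}\}$. The double sine function is given for $0<\re\xi<Q$ by
$$\log S(\xi)=\int_0^\infty\left(\frac{\sinh(Q-2\xi)t}{2\sinh(bt)\sinh(t/b)}-\frac{Q-2\xi}{2t}\right)\frac{dt}t.$$
It extends to a meromorphic function with set of poles $-\Omega$, and (see \cite{Ru})
\begin{gather}
S(\xi+b^{\pm1})=2\sin(\pi b^{\pm1}\xi)\,S(\xi),\qquad S(\xi)S(Q-\xi)=1,\label{S1}\\
|S(\xi)|\asymp e^{-\pi(Q/2-\re\xi)|\im\xi|}\qquad(|\im\xi|\to\infty).\label{S2}
\end{gather}
The last estimate is locally uniform in $\re\xi$ and $b$. Our parameters range over
$$\T=\{x\in\mathbb C^4:\ \re x_j>0,\ x_1+x_2+x_3+x_4=Q\}.$$

Let $k,N\ge1$ be integers and $M\in\{N,N+1\}$. For $z\in\R^M$ and $w\in\R^N$ set
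\begin{gather*}
\Delta_\omega=\prod_{\alpha<\alpha'}2\sinh\pi\omega(z_\alpha-z_{\alpha'})\prod_{\beta<\beta'}2\sinh\pi\omega(w_\beta-w_{\beta'}),\\
W_x=\prod_{\alpha,\beta}\ \prod_{j=1,2}S\bigl(x_j+i(z_\alpha-w_\beta)\bigr)\prod_{j=3,4}S\bigl(x_j-i(z_\alpha-w_\beta)\bigr).
\end{gather*}
The ABJ(M) integral is
\begin{equation}\label{Z}
Z_{M,N,k}(x)=\frac1{M!\,N!}\int_{\R^{M+N}}e^{\pi ik(\sum z_\alpha^2-\sum w_\beta^2)}\Delta_b\Delta_{1/b}W_x\,dz\,dw,
\end{equation}
and the BLG integral is
\begin{multline}\label{B}
B_k(x)=\frac14\int_{\R^2}e^{2\pi ikuv}\prod_{\omega=b,1/b}(2\cosh2\pi\omega u-2\cosh2\pi\omega v)\\
\times\prod_{j=1}^4S(x_j+iu)S(x_j-iu)S(x_j+iv)S(x_j-iv)\,du\,dv.
\end{multline}
These integrals are oscillatory. They are defined by inserting a cutoff $e^{-\varepsilon\zeta^2}$ for each integration variable $\zeta$ and letting $\varepsilon\to0^+$. We also write
$$F(x)=\prod_{j=1}^4S(x_j),\qquad A_N(x)=(1-i)\,e^{-\pi iN(x_1x_2+x_3x_4)}Z_{N+1,N,2}(x).$$

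By localization \cite{HHL}, \eqref{Z} is the partition function on the squashed sphere $S^3_b$ of the $U(M)_k\times U(N)_{-k}$ theory of \cite{ABJM,ABJ}, with real masses $m_j$ given by $x_j=Q/4+im_j$. Likewise \eqref{B} belongs to the theory $\mathrm{BLG}_k$ of Bagger, Lambert \cite{BL} and Gustavsson \cite{Gu}, with gauge group $(SU(2)_k\times SU(2)_{-k})/\Z_2$, and $F$ belongs to the free $\mathcal N=8$ theory. The exponential in $A_N$ is a background Chern--Simons term.

In 2010, Lambert and Papageorgakis \cite{LP} identified $\mathrm{BLG}_1$ with the $U(2)_1\times U(2)_{-1}$ theory. For the integrals this is immediate, since $B_k=kZ_{2,2,k}$ (see \eqref{cm} below). Two further dualities change the rank of the gauge group. In 2011, Bashkirov and Kapustin \cite{BK} conjectured that $\mathrm{BLG}_4$ is the $U(3)_2\times U(2)_{-2}$ theory, after comparing the first terms of the superconformal indices. In 2017, Agmon, Chester and Pufu \cite{ACP} conjectured that the $U(3)_1\times U(3)_{-1}$ theory is the product of $\mathrm{BLG}_3$ and the free theory. Their evidence includes the equality $Z_{3,3,1}=FB_3$ at the single point $b=1$, $x_j=1/2$, where it reads
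\begin{equation}\label{ACP}
\frac{\pi-3}{64\pi}=\frac14\cdot\frac{\pi-3}{16\pi}.
\end{equation}
Further series expansions of the indices are given in \cite{HH,HNO}.

Chester, Kalloor and Sharon \cite{CKS} showed that on the plane $x_1+x_3=b$ the integral \eqref{Z} reduces to a round sphere integral with two masses. Integrals of that kind are elementary at low rank; see \cite{RS,GO}. For general $x$ and $b$ the double sine functions do not cancel, and to our knowledge the predicted identities have not been proved.

We establish them through the following two theorems, in which $\e_1,\dots,\e_4$ is the standard basis of $\mathbb C^4$.

\begin{theo}\label{Th1}
Let $D$ be one of the functions $B_k$ $(k\ge1)$, $Z_{3,3,1}/F$, $A_2$, $FA_1$, $A_1^2$, and let $\omega\in\{b,1/b\}$. If $\re x_j>0$ and $x_1+x_2+x_3+x_4=1/\omega$, then
\begin{equation}\label{four}
\sum_{j=1}^4\frac{D(x+\omega\e_j)}{\prod_{l\ne j}\sin\pi\omega(x_j-x_l)}=0,
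\end{equation}
provided that no denominator vanishes.
\end{theo}

\begin{theo}\label{Th2}
For all $b>0$ and $x\in\T$,
\begin{equation}\label{main}
Z_{3,3,1}(x)=F(x)B_3(x)\qquad\text{and}\qquad A_2(x)=B_4(x).
\end{equation}
Moreover,
\begin{equation}\label{prod}
B_1(x)=F(x)A_1(x)\qquad\text{and}\qquad B_2(x)=A_1(x)^2.
\end{equation}
\end{theo}

Thus a sixfold and a fivefold integral reduce to double integrals. At $b=1$, $x_j=1/2$, the first identity in \eqref{main} is \eqref{ACP}, and both sides of the second equal $(\pi^2-8)/(128\pi^2)$. The product formulas \eqref{prod} express the expected splitting of $\mathrm{BLG}_1$ and $\mathrm{BLG}_2$ into two theories each (cf.\ \cite{BK,ACP}). Since $B_k$ is symmetric in $x_1,\dots,x_4$, so are $Z_{3,3,1}$, $A_1$ and $A_2$. The analogous identities for superconformal indices are not proved here.

Theorem~\ref{Th1} is proved in Section~\ref{sec2}. In Section~\ref{sec3} we show that \eqref{four} and a growth bound determine $D$ from its values on the plane $x_1+x_3=b$, and deduce Theorem~\ref{Th2}. Those values are computed in Section~\ref{sec4}. The plan of certifying a common recurrence and then comparing initial values is that of Wilf and Zeilberger \cite{WZ}.

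\section{Proof of Theorem~\ref{Th1}}\label{sec2}

We first deal with convergence. For $z\in\R^M$ and $w\in\R^N$ put
$$E(z,w)=\sum_{\alpha,\beta}|z_\alpha-w_\beta|-\sum_{\alpha<\alpha'}|z_\alpha-z_{\alpha'}|-\sum_{\beta<\beta'}|w_\beta-w_{\beta'}|.$$
If $\nu(\xi)=\#\{\alpha:z_\alpha<\xi\}-\#\{\beta:w_\beta<\xi\}$, then $E=\int\nu(\nu-M+N)\,d\xi$. Hence
\begin{equation}\label{E}
E\ge0,\qquad\text{and}\qquad E\ge\Bigl|\sum z_\alpha-\sum w_\beta\Bigr|\quad\text{if }M=N.
\end{equation}
For complex $z,w$, we evaluate $E$ at the real parts.

Call the factor multiplying the Gaussian the \emph{amplitude}. By \eqref{S2}, the amplitude in \eqref{Z} is holomorphic and $O(e^{-\pi QE})$ in a thin tube around $\R^{M+N}$. Whenever an amplitude is holomorphic and bounded in such a tube, we may deform the contour, before removing the cutoff, by
\begin{equation}\label{contour}
z\mapsto z+\frac{i\eta z}{\sqrt{1+|z|^2}},\qquad w\mapsto w-\frac{i\eta w}{\sqrt{1+|w|^2}}\qquad(\eta>0\text{ small}).
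\end{equation}
On the new contour the Gaussian decays exponentially. So the limit $\varepsilon\to0^+$ exists and is at most a constant times the supremum of the amplitude. In particular, $Z_{M,N,k}$ is holomorphic on $\T$ and continuous in $(x,b)$.

If $M=N$, the amplitude is invariant under a common translation of all variables. Integrating over this translation yields an approximate identity in $\sum z_\alpha-\sum w_\beta$, and so
\begin{equation}\label{cm}
Z_{N,N,k}=\frac{N}{k\,N!^2}\int_{\sum z_\alpha=\sum w_\beta=0}e^{\pi ik(\sum z_\alpha^2-\sum w_\beta^2)}\Delta_b\Delta_{1/b}W_x\prod_{\alpha<N}dz_\alpha\,dw_\alpha .
\end{equation}
For $N=2$, the substitution $u=z_1+w_1$, $v=z_1-w_1$ gives $B_k=kZ_{2,2,k}$.

All our functions are invariant under $b\mapsto1/b$, so we take $\omega=b$. For the rest of this section, $\re x_j>0$ and $\sum x_j=1/b$. By continuity we may assume that $x$ is generic. Write $[\xi]=\xi^{-1/2}-\xi^{1/2}$, and fix square roots by
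\begin{gather*}
a_j^{1/2}=e^{\pi ibx_j},\qquad X_\alpha^{1/2}=e^{-\pi bz_\alpha},\qquad Y_\beta^{1/2}=e^{-\pi bw_\beta},\\
\bigl(y_1^{1/2},y_2^{1/2},y_3^{1/2},y_4^{1/2}\bigr)=\bigl(a_1^{1/2},a_2^{1/2},a_3^{-1/2},-a_4^{-1/2}\bigr).
\end{gather*}
Then $\prod a_j^{1/2}=-1$ and $(y_1y_2)^{1/2}=(y_3y_4)^{1/2}$. For any numbers of variables $X_\alpha,Y_\beta$, put $u_{\alpha\beta}=X_\alpha/Y_\beta$ and
$$R_j=\prod_{\alpha,\beta}[y_ju_{\alpha\beta}],\qquad
\Delta=\prod_{\alpha<\alpha'}\Bigl[\frac{X_\alpha}{X_{\alpha'}}\Bigr]\prod_{\beta<\beta'}\Bigl[\frac{Y_{\beta'}}{Y_\beta}\Bigr],\qquad
\delta=\frac{\prod X_\alpha}{\prod Y_\beta}.$$

Let $\cS_{m,n}$ be the space of Laurent polynomials in $X_1^{1/2},\dots,X_m^{1/2}$ and $Y_1^{1/2},\dots,Y_n^{1/2}$ that are antisymmetric in each of the two sets. The direct sum of these spaces is an associative algebra under the shuffle product
\begin{multline*}
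f*g=\sum_{I,J}\sgn(I)\sgn(J)\,f(X_I,Y_J)\,g(X_{I^c},Y_{J^c})\\
\times(R_1R_2)(X_I,Y_{J^c})\,(R_3R_4)(X_{I^c},Y_J).
\end{multline*}
Here $I$ and $J$ run over the index sets of the sizes required by $f$, and $\sgn(I)$ is the sign of the shuffle $(I,I^c)$. Multiplication by $\delta^{1/2}$ is an automorphism of this algebra. Commutative subalgebras of such algebras are studied in \cite{FJM}, and a relation similar to \eqref{cyc} below is used for the Bethe ansatz in \cite{FJMM}. We prove directly what we need.

We call $f$ \emph{admissible} if $f=O\bigl(\exp(2\pi b\sum_{\alpha,\beta}|z_\alpha-w_\beta|)\bigr)$ when $\im z$ and $\im w$ are bounded. Every term in a shuffle product of admissible elements obeys the same bound. For admissible $f\in\cS_{M,N}$ define
$$\langle f\rangle=\int e^{\pi ik(\sum z_\alpha^2-\sum w_\beta^2)}\Delta_{1/b}W_x\,f\,dz\,dw.$$
The amplitude is $O(e^{-\pi E/b})$, so this exists. Since $S(\xi+b)=i[e^{2\pi ib\xi}]S(\xi)$, there is a constant $\kappa\ne0$ such that
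\begin{equation}\label{shift}
Z_{M,N,k}(x+b\e_j)=\kappa\,\langle\Delta R_j\rangle\times\begin{cases}1,&j=1,2,4,\\(-1)^{MN},&j=3.\end{cases}
\end{equation}

\begin{lemma}\label{Lcyc}
Let $f\in\cS_{n,n}$ be homogeneous of degree $0$, and let $g\in\cS_{M-n,N-n}$. If $f$, $\delta^kf$ and $g$ are admissible, then
\begin{equation}\label{cyc}
\langle f*g\rangle=(-1)^{n(M-N)}\langle g*\delta^kf\rangle.
\end{equation}
\end{lemma}

\begin{proof}
By antisymmetry, all terms of $f*g$ contribute equally. Consider the term with $I=J=\{1,\dots,n\}$. There are $K=n(M-n)+n(N-n)$ pairs $(\alpha,\beta)$ with exactly one index at most $n$. For such a pair put $\zeta=i(z_\alpha-w_\beta)$. Its four factors in $W_x$ combine with $[y_1u_{\alpha\beta}][y_2u_{\alpha\beta}]$, or with $[y_3u_{\alpha\beta}][y_4u_{\alpha\beta}]$, to give respectively
\begin{gather*}
-S(x_1+b+\zeta)S(x_2+b+\zeta)S(x_3-\zeta)S(x_4-\zeta),\\
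S(x_1+\zeta)S(x_2+\zeta)S(x_3+b-\zeta)S(x_4+b-\zeta).
\end{gather*}
With the cutoff in place, translate $z_1,\dots,z_n,w_1,\dots,w_n$ by $ib$. This replaces $\zeta$ by $\zeta-b$ in the first product and by $\zeta+b$ in the second. No pole is crossed, and each product turns into minus the other. The factor $\Delta_{1/b}$ is multiplied by $(-1)^K$, which cancels these signs. The Gaussian is multiplied by $\delta(X_I,Y_J)^k$, and $f$ is unchanged.

We obtain $(-1)^K=(-1)^{n(M-N)}$ times a term of $g*\delta^kf$. The translated cutoff is uniformly bounded on the contour \eqref{contour} and tends to $1$, so \eqref{cyc} follows.
\end{proof}

Let $\Phi_{j,n}=\Delta R_j\in\cS_{n,n}$ and $\Phi_j(t)=\sum_{n\ge0}\Phi_{j,n}t^n$. Exponentials and logarithms of such series refer to the product $*$.

\begin{lemma}\label{Lexp}
There are $p_n\in\cS_{n,n}$ $(n\ge1)$, homogeneous of degree $0$, such that the elements $p_n$ and $\delta p_n$ all commute with one another, and
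\begin{align}
\Phi_j(y_j^{1/2}t)&=\exp\sum_{n\ge1}(1-a_j^n\delta)p_nt^n&&(j=1,2),\label{expA}\\
\Phi_j(-y_j^{-1/2}t)&=\exp\sum_{n\ge1}(\delta-a_j^n)p_nt^n&&(j=3,4).\label{expB}
\end{align}
Moreover, $\delta^mp_n$ is admissible for $m\in\{-\frac12,0,\frac12,1,\frac32\}$.
\end{lemma}

\begin{proof}
We first show that, for $j\in\{1,2\}$ and $l\in\{3,4\}$,
\begin{equation}\label{det}
\Phi_j(s)*\Phi_l(t)=\Phi_l(t)*\Phi_j(s)=\sum_{n\ge0}R_jR_l\det_{n\times n}\left(\frac s{[y_lu_{\alpha\beta}]}+\frac t{[y_ju_{\alpha\beta}]}\right).
\end{equation}
(Row and column expansions of this kind are the method of Kajihara and Noumi \cite{KN}.) By symmetry, take $(j,l)=(1,3)$. For $I\subseteq\{1,\dots,n\}$ we have
\begin{equation}\label{syl}
\sum_{|J|=|I|}\frac{\prod_{\alpha\in I,\beta\notin J}[X_\alpha/Y_\beta]\prod_{\alpha\notin I,\beta\in J}[X_\alpha/Y_\beta]}{\prod_{\beta\in J,\beta'\notin J}[Y_{\beta'}/Y_\beta]}=\prod_{\alpha\in I,\,\alpha'\notin I}[X_\alpha/X_{\alpha'}].
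\end{equation}
Indeed, the sum is a rational function of each $Y_\beta$, bounded at $0$ and $\infty$. Being symmetric in $Y$, it cannot have simple poles at $Y_\beta=Y_{\beta'}$. So it does not depend on $Y$, and at $Y=X$ only $J=I$ contributes.

Apply \eqref{syl} with $X_\alpha$ multiplied by $y_2$ for $\alpha\in I$ and by $y_4$ otherwise. This gives
$$\Phi_{1,m}*\Phi_{3,n-m}=\Delta\sum_{|I|=m}R_1(X_I,Y)R_3(X_{I^c},Y)\prod_{\alpha\in I,\,\alpha'\notin I}\frac{[y_2X_\alpha/(y_4X_{\alpha'})]}{[X_\alpha/X_{\alpha'}]}.$$
Now $(y_2/y_4)^{1/2}=(y_3/y_1)^{1/2}$, and Cauchy's formula says that $\det(1/[u_{\alpha\beta}])=\Delta/\prod[u_{\alpha\beta}]$. So the term indexed by $I$ is $R_1R_3$ times the determinant with entries $1/[y_3u_{\alpha\beta}]$ for $\alpha\in I$ and $1/[y_1u_{\alpha\beta}]$ otherwise. Hence the outer members of \eqref{det} agree. The substitution $(X,Y)\mapsto(1/Y,1/X)$ reverses the product on $\bigoplus\cS_{n,n}$, fixes each $\Phi_{j,n}$ and transposes the determinant. This proves \eqref{det}.

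Write $\log\Phi_j(y_j^{1/2}t)=\sum\varphi_{j,n}t^n$ and $\log\Phi_l(-y_l^{1/2}t)=-\sum\varphi_{l,n}t^n$. In \eqref{det}, replace $(s,t)$ first by $(y_j^{1/2}t,-y_l^{1/2}t)$ and then by $(y_ly_j^{1/2}t,-y_jy_l^{1/2}t)$. The matrix entries become
\begin{equation}\label{entries}
\frac{t(y_l-y_j)\,u_{\alpha\beta}^{1/2}}{[y_ju_{\alpha\beta}][y_lu_{\alpha\beta}]}\qquad\text{and}\qquad\frac{t(y_l-y_j)\,u_{\alpha\beta}^{-1/2}}{[y_ju_{\alpha\beta}][y_lu_{\alpha\beta}]},
\end{equation}
so the first series is $\delta$ times the second. Taking logarithms, we find $\varphi_{j,n}-\varphi_{l,n}=\delta(y_l^n\varphi_{j,n}-y_j^n\varphi_{l,n})$. Therefore
$$p_n=\frac{\varphi_{j,n}}{1-y_j^n\delta}$$
is the same for $j=1,2,3,4$. This gives \eqref{expA} and \eqref{expB}.

As $x$ is generic, the three pairs $(p_n,\delta p_n)$, $(\varphi_{1,n},\varphi_{2,n})$ and $(\varphi_{3,n},\varphi_{4,n})$ have the same linear span. So $p_n\in\cS_{n,n}$, and commutativity follows from \eqref{det}.

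Finally, $\Phi_{j,n}=O\bigl(\exp(2\pi b\sum|z_\alpha-w_\beta|-\pi bE)\bigr)$. By \eqref{E}, the elements $\delta^{\pm1/2}\Phi_{j,n}$ and $\Phi_{j,n}$ are admissible. The same then holds with $\varphi_{j,n}$ in place of $\Phi_{j,n}$, which proves the last assertion.
\end{proof}

Let $\iota$ be the constant $1$ in $\cS_{1,0}$, and put $r_n=\delta^{1/2}p_n$.

\begin{lemma}\label{Lodd}
In $\cS_{N+1,N}$ we have
\begin{equation}\label{odd}
\iota*\delta^{1/2}\Phi_{1,N}=y_2^{-N/2}\Delta R_1,\qquad(\delta^{-1/2}\Phi_{3,N})*\iota=(-1)^Ny_4^{N/2}\Delta R_3,
\end{equation}
and likewise with $1\leftrightarrow2$ or $3\leftrightarrow4$. Also, $r_n*\iota=(-1)^n\iota*r_n$ for $n=1,2$.
\end{lemma}

\begin{proof}
After division by $\Delta R_1$ and $\Delta R_3$, the identities \eqref{odd} become
$$\sum_{\alpha=1}^{N+1}\Bigl(\frac\delta{X_\alpha}\Bigr)^{\pm1/2}\frac{\prod_\beta[yX_\alpha/Y_\beta]}{\prod_{\alpha'\ne\alpha}[X_\alpha/X_{\alpha'}]}=y^{\mp N/2}.$$
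These are Lagrange's formulas for the constant term and the leading coefficient of the polynomial $\prod_\beta(Y_\beta-yX)$.

For the last assertion, rescale the $Y_\beta$ and the $y_j$ so that $(y_1y_2)^{1/2}=1$. Then
\begin{equation}\label{quad}
[y_1u][y_2u]=u+u^{-1}-y_1-y_2,\qquad[y_3u][y_4u]=u+u^{-1}-y_3-y_4.
\end{equation}
Let $K_n=R_1R_3\det_{n\times n}\bigl(1/([y_1u_{\alpha\beta}][y_3u_{\alpha\beta}])\bigr)$. By \eqref{entries},
$$\log\sum_{n\ge0}K_n(y_3-y_1)^nt^n=\sum_{n\ge1}(y_3^n-y_1^n)r_nt^n.$$
Thus $r_1=1$, and $r_2$ is a multiple of $2K_2-r_1*r_1$. The two expressions in \eqref{quad} differ by a constant, which gives $\iota*r_1+r_1*\iota=0$.

For $n=2$ put $d=\delta^{1/2}$ and $U=\sum_{\alpha,\beta}u_{\alpha\beta}/d$. Expanding, we get
\begin{align*}
K_2&=\Delta\bigl((y_1+y_3)d+(y_2+y_4)d^{-1}-U\bigr),\\
r_1*r_1&=\Delta\bigl((y_1+y_2+y_3+y_4)(d+d^{-1})-2U\bigr).
\end{align*}
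So $r_2$ is a multiple of $\Delta\,[\delta]$. By homogeneity we may assume $Y_1Y_2=1$. With $\xi_\alpha=X_\alpha+X_\alpha^{-1}$, the element $r_2$ is then a multiple of $\xi_1-\xi_2$. By \eqref{quad}, $(R_1R_2-R_3R_4)(X_\alpha,Y)=\ell(\xi_\alpha)$ for an affine function $\ell$. Hence $\iota*r_2-r_2*\iota$ is a multiple of the determinant with rows $(\ell(\xi_\alpha),\xi_\alpha,1)$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Say that $D$ has \emph{type} $d$ if there is a polynomial $\Lambda$ of degree at most $d$ with $a_j^{d/2}D(x+b\e_j)=\Lambda(a_j)$ for $j=1,2,3,4$. Types add under multiplication. Up to a common factor, \eqref{four} reads
$$\sum_{j=1}^4\frac{a_jD(x+b\e_j)}{\prod_{l\ne j}(a_j-a_l)}=0,$$
so we must show that each of the listed functions has type $2$.

The shift $x\mapsto x+b\e_j$ multiplies the integrand of $B_k$ by
$$(a_j+a_j^{-1}-2\cosh2\pi bu)(a_j+a_j^{-1}-2\cosh2\pi bv).$$
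After multiplication by $a_j$, this is $a_j^3+a_j^{-1}$ plus a quadratic polynomial in $a_j$. Since
$$\sum_j\frac{a_j^3+a_j^{-1}}{\prod_{l\ne j}(a_j-a_l)}=1-\frac1{a_1a_2a_3a_4}=0,$$
the function $B_k$ has type $2$. Next, $a_j^{1/2}F(x+b\e_j)=i(1-a_j)F(x)$, so $F$ has type $1$.

Let $M=N$ and $k=1$. By Lemmas~\ref{Lcyc} and~\ref{Lexp}, the value of $\langle\,\cdot\,\rangle$ on a product of elements $p_n$ and $\delta p_n$ does not change if the factors $\delta$ are erased. Hence \eqref{shift}, \eqref{expA} and \eqref{expB} give $a_j^{N/2}Z_{N,N,1}(x+b\e_j)=\kappa\Lambda(a_j)$ for all four $j$, where
$$\Lambda(\xi)=\Bigl\langle[t^N]\exp\sum_{n\ge1}(1-\xi^n)p_nt^n\Bigr\rangle$$
and $[t^N]$ extracts a coefficient. This polynomial has degree at most $N$ and is divisible by $1-\xi$. So $Z_{N,N,1}/F$ has type $N-1$.

Now let $M=N+1$, $k=2$ and $N\le2$, and put
$$\Lambda(\xi)=\Bigl\langle\iota*[t^N]\exp\sum_{n\ge1}(r_n-\xi^n\delta r_n)t^n\Bigr\rangle.$$
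By \eqref{expA} and \eqref{odd}, $\Lambda(a_1)=(a_1/a_2)^{N/2}\langle\Delta R_1\rangle$. By \eqref{expB} and \eqref{odd},
$$(-1)^N(a_3/a_4)^{N/2}\langle\Delta R_3\rangle=\Bigl\langle\Bigl([t^N]\exp\sum_{n\ge1}(r_n-a_3^n\delta^{-1}r_n)t^n\Bigr)*\iota\Bigr\rangle.$$
The right-hand side is a combination of terms $\langle f*g*\iota\rangle$, where $f$ is a product of elements $\delta^{-1}r_n$ and $g$ is a product of elements $r_n$. Lemmas~\ref{Lodd} and~\ref{Lcyc} give $\langle f*g*\iota\rangle=(-1)^N\langle\iota*g*\delta^2f\rangle$. Hence $\Lambda(a_3)=(a_3/a_4)^{N/2}\langle\Delta R_3\rangle$. The same formulas hold with $1\leftrightarrow2$ and $3\leftrightarrow4$.

The shifts by $b\e_1,\dots,b\e_4$ multiply $e^{-\pi iN(x_1x_2+x_3x_4)}$ by $a_2^{-N/2}$, $a_1^{-N/2}$, $a_4^{-N/2}$, $a_3^{-N/2}$, respectively. In view of \eqref{shift}, $A_N$ has type $N$ for $N=1,2$. This covers all cases.
\end{proof}

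\section{Proof of Theorem~\ref{Th2}}\label{sec3}

\begin{lemma}\label{Luniq}
Suppose that $b^2$ is irrational. Let $D$ be holomorphic on $\T$, invariant under $(x_1,x_3)\leftrightarrow(x_2,x_4)$, and a solution of \eqref{four} for $\omega=b$ and $\omega=1/b$. Assume that $D$ is bounded whenever $x_2=\overline{x_4}$ is fixed and $\re x_1$, $\re x_3$ are bounded away from $0$. If $D$ vanishes on the plane $x_1+x_3=b$, then $D=0$.
\end{lemma}

\begin{proof}
Let $H$ be the set of $h\in(0,Q)\cap(\Z b+\Z b^{-1})$ such that $D$ vanishes on $x_1+x_3=h$. We claim that
\begin{equation}\label{step}
h\in H,\quad\omega\in\{b,1/b\},\quad h<1/\omega\quad\Longrightarrow\quad h+\omega\in H.
\end{equation}
Fix a nonreal $x_2=\overline{x_4}$ with $x_2+x_4=1/\omega-h$. On the strip $0<\re\xi<h+\omega$ put $G(\xi)=D(\xi,x_2,h+\omega-\xi,x_4)$. In \eqref{four} at the point $(\xi,x_2,h-\xi,x_4)$, the terms $j=2,4$ vanish. What remains is
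$$G(\xi+\omega)=G(\xi)\prod_{j=2,4}\frac{\sin\pi\omega(\xi-x_j)}{\sin\pi\omega(h-\xi-x_j)}\qquad(0<\re\xi<h).$$
Put
$$P(\xi)=\prod_{j=2,4}S(x_j+\omega-\xi)\,S(x_j-h+\xi).$$
By \eqref{S1}, $C=GP$ extends to a meromorphic function on $\mathbb C$ with period $\omega$.

We show that $C$ is entire. Its poles in the strip are poles of $P$, so they lie in the sets $x_j+\omega+\Omega$ or $h-x_j-\Omega$ with $j=2,4$. If $C$ has a pole, it has one with $h\le\re\xi<h+\omega$. This pole must be $x_j+(m+1)\omega+n/\omega$ with $m,n\ge0$. By periodicity $\xi_0=x_j+n/\omega$ is also a pole, and it lies in the strip. Comparing imaginary parts, we see that either $n/\omega\in\omega+\Omega$ or $x_2+x_4+n/\omega\in h-\Omega$. The first is impossible because $b^2$ is irrational. The second says that
$$2h=(1+n+n')/\omega+m'\omega\qquad\text{with }m',n'\ge0.$$
As $h<1/\omega$, this forces $n=n'=0$. But the coefficient of $1/\omega$ in $2h$ is even, a contradiction.

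On $h/2\le\re\xi\le h/2+\omega$ the function $G$ is bounded, and $P=O(e^{-4\pi h|\im\xi|})$ as $|\im\xi|\to\infty$ by \eqref{S2}. Liouville's theorem gives $C=0$, so $G=0$. Analytic continuation in $x_2$ proves \eqref{step}.

By the symmetry of $D$, the set $H$ is stable under $h\mapsto Q-h$. So \eqref{step} takes $h\in H$ to $h+b$ if $h<1/b$, and to $h-1/b$ if $h>1/b$. This map is the rotation by $b$ on $\R/Q\Z$. Since $b/Q$ is irrational, the forward orbit of $b\in H$ avoids $0$ and $1/b$ and is dense. Thus $D$ vanishes whenever $x_1+x_3$ is real, and hence everywhere.
\end{proof}

From now on we write $\ch\xi=2\cosh\pi\xi$ and $\sh\xi=2\sinh\pi\xi$. For nonzero real $s,t$ put $\theta=2\pi st$ and
$$\gamma_n(s)=e^{\pi ns}-(-1)^ne^{-\pi ns},\qquad h_n=\gamma_n(s)\gamma_n(t).$$
The next lemma is proved in Section~\ref{sec4}.

\begin{lemma}\label{Lplane}
At the point
\begin{equation}\label{plane}
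x=\Bigl(b\bigl(\tfrac12+is\bigr),\ b^{-1}\bigl(\tfrac12+it\bigr),\ b\bigl(\tfrac12-is\bigr),\ b^{-1}\bigl(\tfrac12-it\bigr)\Bigr)
\end{equation}
we have $F=1/h_1$ and
\begin{gather*}
FA_1=B_1=\frac{2\sin\theta}{h_1h_2},\qquad A_1^2=B_2=\frac{4\sin^2\theta}{h_2^2},\qquad
\frac{Z_{3,3,1}}F=B_3=\frac1{h_1h_3}-\frac{2\sin3\theta}{h_2h_3},\\
A_2=B_4=\frac{2\cos4\theta+\frac12\ch(2s)\ch(2t)-\ch(2s)-\ch(2t)}{h_2h_4}.
\end{gather*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Th2}]
By continuity we may assume that $b^2$ is irrational. Let $D$ be one of
$$Z_{3,3,1}/F-B_3,\qquad A_2-B_4,\qquad FA_1-B_1,\qquad A_1^2-B_2.$$
It is holomorphic on $\T$, since $F$ has no zeros there, and it is invariant under $(x_1,x_3)\leftrightarrow(x_2,x_4)$. It satisfies \eqref{four} by Theorem~\ref{Th1}. It vanishes on $x_1+x_3=b$ by Lemma~\ref{Lplane} and analytic continuation.

It remains to check the boundedness required in Lemma~\ref{Luniq}. Fix $x_2=\overline{x_4}$, and put $h=x_1+x_3$ and $\mu=\im x_1$. By \eqref{S2}, in a thin tube the amplitude of \eqref{Z} is
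$$O\bigl(\exp\bigl(-\pi(Q-h)E(z+\mu,w)-\pi hE(z,w)\bigr)\bigr)$$
uniformly in $\mu$, where $\mu$ is added to every $z_\alpha$. So $Z_{M,N,k}$ and $B_k$ are bounded. The exponential in $A_N$ is bounded because $\re x_2=\re x_4$. Also $|F|\asymp e^{-\pi(Q-h)|\mu|}$. Finally, the deformation \eqref{contour} preserves the constraints in \eqref{cm}, and under these constraints \eqref{E} gives $E(z+\mu,w)\ge N|\mu|$. Hence $Z_{3,3,1}/F$ is bounded too. Lemma~\ref{Luniq} now shows that $D=0$.
\end{proof}

\section{Evaluation on the plane $x_1+x_3=b$}\label{sec4}

Throughout this section $x$ is given by \eqref{plane}. By \eqref{S1},
\begin{equation}\label{coll}
S(x_1+iu)S(x_3-iu)=\frac1{\ch(s+u/b)},\qquad S(x_2+iu)S(x_4-iu)=\frac1{\ch(t+bu)}.
\end{equation}
In particular $F=1/h_1$. Our first step is the Cauchy determinant and Fourier transform argument of \cite{KWY,Ho,CKS}, which we repeat in order to fix all constants. Put
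$$L_N(V,\tau)=\frac1{N!}\int_{\R^N}\det\Bigl(\frac1{\ch(s+v_\alpha-v_\beta)}\Bigr)\prod_{\alpha=1}^Ne^{2\pi i\tau v_\alpha}V(v_\alpha)\,dv.$$

\begin{lemma}\label{LF}
We have
$$Z_{N,N,1}=L_N\Bigl(\frac1{\ch v},\,t\Bigr),\qquad A_N=L_N\Bigl(\frac1{\ch(v+s/2)\ch(v-s/2)},\,2t\Bigr).$$
\end{lemma}

\begin{proof}
Let $f(\xi)=1/\ch\xi$ if $M=N$, and $f(\xi)=\frac12\tanh\pi\xi$ if $M=N+1$. For $N$ variables $\xi_\alpha$ and $M$ variables $\zeta_\beta$,
\begin{equation}\label{cauchy}
\det\bigl(f(\xi_\alpha-\zeta_\beta)\bigr)=(-1)^{N(M-N)}\frac{\prod_{\alpha<\alpha'}\sh(\xi_\alpha-\xi_{\alpha'})\prod_{\beta<\beta'}\sh(\zeta_\beta-\zeta_{\beta'})}{\prod_{\alpha,\beta}\ch(\xi_\alpha-\zeta_\beta)},
\end{equation}
where a last row of ones is added if $M=N+1$. This is Cauchy's formula and its limit $\xi_{N+1}\to\infty$. By \eqref{coll}, the amplitude of \eqref{Z} is the product of two such determinants, with entries $f(s+(z_\alpha-w_\beta)/b)$ and $f(t+b(z_\alpha-w_\beta))$. By antisymmetry in $z$, we may replace the first by $M!$ times its diagonal term.

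Write $f(\xi)=\int\hat f(p)e^{2\pi ip\xi}dp$, with $\hat f=1/\ch$ or $\hat f=-i/\sh$, respectively. In the second case we integrate slightly above the real axis. This changes $f$ by a constant, which does not affect the bordered determinants. Let $\lambda_\beta$ and $p_\beta$ be the Fourier variables attached to $w_\beta$ in the two determinants, and put $p_{N+1}=0$. For the term of a permutation $\rho$ in the second determinant, the Gaussian integrals over $z$ and $w$ give
$$k^{-N}(i/k)^{(M-N)/2}\exp\Bigl(\frac{2\pi i}k\sum_{\alpha=1}^N\lambda_\alpha(p_\alpha-p_{\rho(\alpha)})\Bigr).$$
The cutoff is removed by dominated convergence, since $\hat f$ decays exponentially. Integrating over $\lambda$ and putting $p=kv$, we get
$$Z_{M,N,k}=\frac{(i/k)^{(M-N)/2}}{N!}\int\det\bigl(f(s+v_\alpha-v_\beta)\bigr)\prod_{\alpha=1}^Ne^{2\pi iktv_\alpha}\hat f(kv_\alpha)\,dv.$$
This proves the first formula.

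If $M=N+1$, then \eqref{cauchy} shows that this determinant is the one in $L_N$ times $(-1)^N\prod\sh v_\alpha/\ch(s+v_\alpha)$. For $k=2$, the translation $v_\alpha\mapsto v_\alpha-s/2$ gives the stated integral times $(i/2)^{1/2}i^Ne^{-iN\theta}$. Since $x_1x_2+x_3x_4=\frac12-2st$, the prefactor in $A_N$ cancels this factor.
\end{proof}

To evaluate $L_N$ we use the following residue rule. Consider a connected multigraph on $\{0,1,\dots,N\}$. Put $v_0=0$, and attach to each edge $e=\{\alpha,\beta\}$ a form $\ell_e=\pm(v_\alpha-v_\beta+s_e)$ with $s_e$ real. For a spanning tree $T$, choose the signs of the $\ell_e$ $(e\in T)$ so that the endpoint farther from $0$ has coefficient $+1$. Let $v^T$ be the point where all these forms equal $i/2$. For $e\in T$, let $\Sigma_e$ be the set of vertices that $e$ separates from $0$ in $T$. Let $m_e$ be the number of edges outside $T$ with exactly one endpoint in $\Sigma_e$.

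\begin{lemma}\label{Ltree}
Suppose that the functions $\ch\ell_e$ along any cycle have no common zero in $\mathbb C^N$. Then, for real $\tau\ne0$,
$$\int_{\R^N}\frac{e^{2\pi i\tau\sum v_\alpha}}{\prod_e\ch\ell_e}\,dv
=\sum_T\frac{e^{2\pi i\tau\sum\re v^T_\alpha}}{\prod_{e\notin T}\ch\ell_e(v^T)\ \prod_{e\in T}\bigl(e^{\pi|\Sigma_e|\tau}+(-1)^{m_e}e^{-\pi|\Sigma_e|\tau}\bigr)}.$$
\end{lemma}

\begin{proof}
By the Nullstellensatz, the $\ch\ell_e$ along a cycle generate the unit ideal in the ring of Laurent polynomials in the $e^{\pi v_\alpha}$. Hence
$$\prod_e\frac1{\ch\ell_e}=\sum_T\frac{P_T}{\prod_{e\in T}\ch\ell_e},$$
where $T$ runs over forests and the $P_T$ are Laurent polynomials. After averaging, we may assume that every term changes sign under the shifts $v_\alpha\mapsto v_\alpha+i$ in the same way as the left-hand side. For a spanning tree, comparing residues gives $P_T(v^T)=1/\prod_{e\notin T}\ch\ell_e(v^T)$.

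For nonempty $\Sigma\subseteq\{1,\dots,N\}$, let $\nabla_\Sigma$ be the difference between the shifts of all $v_\alpha$ $(\alpha\in\Sigma)$ by $i$ and by $-i$. Integrate the decomposition against
$$\Bigl(\prod_\Sigma\nabla_\Sigma\Bigr)e^{2\pi i\tau\sum v_\alpha-\varepsilon\sum v_\alpha^2}.$$
A forest with a component $\Sigma$ not containing $0$ contributes nothing, because its term is entire and $2i$-periodic in that direction. For a spanning tree, use the $\ell_e$ $(e\in T)$ as coordinates. Then $\nabla_{\Sigma_e}$ shifts only $\ell_e$, and turns the integral over $\ell_e$ into the residues at $\pm i/2$.

Now let $\varepsilon\to0$ and divide by $\prod_\Sigma(e^{-2\pi|\Sigma|\tau}-e^{2\pi|\Sigma|\tau})$. The tree $T$ contributes $e^{2\pi i\tau\sum\re v_\alpha^T}P_T(v^T)$ times the product over $e\in T$ of
$$\frac{(-1)^{m_e}e^{-\pi|\Sigma_e|\tau}-e^{\pi|\Sigma_e|\tau}}{e^{-2\pi|\Sigma_e|\tau}-e^{2\pi|\Sigma_e|\tau}}=\frac1{e^{\pi|\Sigma_e|\tau}+(-1)^{m_e}e^{-\pi|\Sigma_e|\tau}}.\qedhere$$
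\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lplane}]
Expand the determinant in $L_N$, and apply Lemma~\ref{Ltree} to each permutation. The diagonal entries are constants. The hypothesis holds because $s$ is real and nonzero. Indeed, on an odd cycle a common zero would make an odd multiple of $i/2$ real, and on each even cycle that occurs the signed sum of the forms is a nonzero multiple of $s$.

Trees for which two coordinates of $v^T$ are equal drop out. For such a tree, the sum over the permutations containing it is a minor with two equal rows or columns. Each remaining point occurs in all $N!$ orderings, which cancels the factor $1/N!$. Using $\ch(\xi+i/2)=i\sh\xi$ and $\ch(\xi+i)=-\ch\xi$, we find the following contributions.
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
\text{integral}&v^T&\text{contribution}\\\hline
Z_{3,3,1}&(\frac i2,\ \pm s+i,\ \pm2s+\frac{3i}2)&\pm ie^{\pm3i\theta}/(h_1h_2h_3)\\
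&(\frac i2,\ s+i,\ -s+i)&1/(h_1^2h_3)\\\hline
A_1&\pm\frac s2+\frac i2&\mp ie^{\pm i\theta}/h_2\\\hline
A_2&(\pm\frac s2+\frac i2,\ \pm\frac{3s}2+i)&e^{\pm4i\theta}/(h_2h_4)\\
&(\pm\frac s2+\frac i2,\ \mp\frac s2+i)&-\ch(2s)/(2h_2h_4)\\
&(\frac s2+\frac i2,\ -\frac s2+\frac i2)&(\ch(2s)-2)\ch(2t)/(2h_2h_4)
\end{array}$$
A row with $\pm$ stands for two points. Summing gives the stated values of $Z_{3,3,1}$, $A_1$ and $A_2$.

We turn to $B_k$. Let $g_s(u)=1/(\ch(s+u)\ch(s-u))=1/(\ch(2s)+\ch(2u))$. By \eqref{coll},
$$B_k=\frac14\int_{\R^2}e^{2\pi ikuv}\bigl(g_s(u/b)-g_s(v/b)\bigr)\bigl(g_t(bu)-g_t(bv)\bigr)\,du\,dv.$$
Lemma~\ref{Ltree} with $N=1$ gives $\int e^{2\pi ipv}g_t(v)\,dv=2\sin(2\pi tp)/(\sh(2t)\sh p)$. Hence
$$B_k=\frac1{2kh_1^2}-\frac1{\sh(2t)}\int_{\R}g_s(u)\frac{\sin2\pi ktu}{\sh(ku)}\,du.$$
The function $e^{2\pi iktu}g_s(u)/\sh(ku)$ is multiplied by $(-1)^ke^{-2\pi kt}$ under $u\mapsto u+i$. Its poles in $0\le\im u\le1$ are $\pm s+i/2$ and $ij/k$ for $0\le j\le k$. Taking residues, with half residues on the boundary, we obtain
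$$B_k=\frac{2\cos k(\theta-\pi/2)}{h_2h_k}+\frac1{2kh_1^2}-\frac{\sigma_k}{k\sh(2t)\gamma_k(t)},$$
where
$$\sigma_k=\sideset{}{''}\sum_{j=0}^k\frac{(-1)^je^{\pi(k-2j)t}}{\ch(2s)+2\cos(2\pi j/k)}$$
and the terms $j=0,k$ are halved. With $c=\ch(2s)$ and $c'=\ch(2t)$,
\begin{align*}
\sigma_1&=\frac{\sh t}{2(c+2)},&\sigma_2&=\frac{c'}{2(c+2)}-\frac1{c-2},\\
\sigma_3&=\frac{(c'+1)\sh t}{2(c+2)}-\frac{\sh t}{c-1},&\sigma_4&=\frac{c'^2-2}{2(c+2)}-\frac{c'}c+\frac1{c-2}.
\end{align*}
Since $\ch^2s=c+2$, $\sh^2s=c-2$ and $\ch(3s)=(c-1)\ch s$, the last two terms of $B_k$ add up to
$$0,\qquad\frac2{h_2^2},\qquad\frac1{h_1h_3},\qquad\frac{cc'/2-c-c'}{h_2h_4}$$
for $k=1,2,3,4$, respectively. This gives the stated values of $B_1,\dots,B_4$.
\end{proof}

\end{document}
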